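# The least proportion of quartic residues

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $\gamma_m$ be the least asymptotic proportion of the integers up to $x$ that are $m$th power residues modulo a prime, where the prime may depend on $x$. Granville and Soundararajan determined $\gamma_2$ and left the values for larger $m$ open. For $m=4$ they showed that $0<\gamma_4\le 0.00491\ldots$ We prove that $\gamma_4=0.001018\ldots$, a constant given explicitly in terms of the Dickman function. The lower bound holds for every completely multiplicative function with values in the fourth roots of unity. It follows from a sharp inequality for a system of integral equations.

## 1. Introduction

Let $m\ge2$ and put
$$\gamma_m=\liminf_{x\to\infty}\ \inf_{\ell\text{ prime}}\ \frac1x\,\#\{n\le x:\ n\equiv a^m \ (\mathrm{mod}\ \ell)\text{ for some }a\}.$$
Since $\ell$ may be far larger than $x$, equidistribution modulo $\ell$ gives no information about $\gamma_m$. The positivity of $\gamma_2$ was conjectured by Heath-Brown and proved by Hall (1996). Granville and Soundararajan (2001) then showed that $\gamma_2=0.1715\ldots$, as Hall and Montgomery had predicted.

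For $m\ge3$, Theorem 2 of the same paper gives $0<\gamma_m\le\rho(m)$, and the exact values are left open. Here $\rho$ is the Dickman function: $\rho=1$ on $[0,1]$ and $w\rho'(w)=-\rho(w-1)$ for $w>1$. We know of no published improvement for $m=4$. The analogous question for the non-cyclic group of order four is raised in Soundararajan and Vargas (2026).

We determine $\gamma_4$, and begin with the extremal example. Let
$$I_k(w)=\frac1{k!}\int_{\substack{t_1,\dots,t_k\ge1\\ t_1+\dots+t_k\le w}}\frac{dt_1\cdots dt_k}{t_1\cdots t_k},\qquad \Phi(w)=\rho(w)+I_4(w).$$
Thus $wI_k'(w)=I_{k-1}(w-1)$. Fix $1<u<5$, and let $f$ be completely multiplicative with $f(p)=1$ for $p\le x^{1/u}$ and $f(p)=i$ otherwise. An integer $n\le x$ has $f(n)=1$ exactly when it has either no prime factor or four prime factors above $x^{1/u}$. The proportion of such integers tends to $\Phi(u)$.

Since $u\Phi'(u)=I_3(u-1)-\rho(u-1)$, the best choice is $u=U$, where
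$$\rho(v)=I_3(v),\qquad U=v+1,\qquad \gamma=\Phi(U).\tag{1}$$
Numerically, $v=3.7894\ldots$ and $\gamma=0.001018\ldots$

We show that no other function does better. As in the work of Granville and Soundararajan, we pass to an integral equation. We also borrow from their treatment of $m=2$ the idea that a bound for a suitable average, once reached, persists at all larger scales. The other main input is the sieve inequality of Hildebrand (1987).

It then remains to show that all four values of $f$ occur often enough at one critical scale. We do this by weighting triples of primes and comparing with the example above. Separate arguments deal with functions that mix the values $i,-1,-i$, and with functions that stay for a long time in the subgroup $\{\pm1\}$. Other values of $m$, and logarithmic densities, are not treated.

Section 2 contains the statements and Section 3 the proofs. Four auxiliary lemmas are proved in the Appendix.

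## 2. Results

Throughout, $v$, $U$ and $\gamma$ are given by (1).

**Theorem 1.** *Uniformly over completely multiplicative functions $f:\mathbb N\to\{\pm1,\pm i\}$,*
$$\#\{n\le x: f(n)=1\}\ge(\gamma-o(1))x\qquad(x\to\infty).$$
*Moreover, $\gamma_4=\gamma$.*

So for all large $x$ and every prime $\ell$, more than $0.1\%$ of the integers up to $x$ are quartic residues modulo $\ell$. This becomes false with $0.102\%$.

In the continuous version of the problem, $\chi_c(t)$ represents the proportion of primes of logarithmic size $t$ at which $f=i^c$. Indices are taken modulo $4$, and $F*G(w)=\int_0^wF(t)G(w-t)\,dt$.

**Condition 1.** The functions $\chi_0,\dots,\chi_3$ on $[0,\infty)$ are measurable and nonnegative, their sum is $1$, and $\chi_0=1$ near zero.

**Theorem 2.** *Under Condition 1, let $\sigma_0,\dots,\sigma_3$ solve*
$$w\sigma_a(w)=\sum_{c=0}^3\chi_c*\sigma_{a-c}(w),\tag{2}$$
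*with $(\sigma_0,\dots,\sigma_3)=(1,0,0,0)$ near zero. Then $\sigma_0(w)\ge\gamma$ for all $w$. Equality holds at $w=U$ if $\chi_0=1$ on $[0,1]$ and $\chi_1=1$ on $(1,\infty)$.*

*Remark 1.* The only numerical inputs are values and integrals of explicit functions of one variable. The non-elementary ones are listed at the start of the Appendix.

## 3. Proofs

We use the following known results.

**(A)** If $\chi$ is measurable, $|\chi|\le1$ and $\chi=1$ near zero, then $w\sigma=\chi*\sigma$ has a unique solution equal to $1$ near zero. It is continuous, and
$$\sigma(w)=\sum_{k\ge0}\frac1{k!}\int_{t_1+\dots+t_k\le w}\prod_{l=1}^k\frac{\chi(t_l)-1}{t_l}\,dt_l .$$
See Granville and Soundararajan (2001, Section 3).

**(B)** If in addition $0\le\chi\le1$, then $\sigma(w)\ge\rho\big(\exp\int_0^w(1-\chi(t))\,dt/t\big)$. This is the theorem of Hildebrand (1987), in the integral equation form of Granville and Soundararajan (2004).

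**(C)** For $f$ as in Theorem 1 and an absolute constant $\eta>0$,
$$\sum_{n\le x}f(n)\ll x\exp\Big(-\eta\sum_{p\le x}\frac{1-\operatorname{Re}f(p)}p\Big).$$
This is due to Hall (1995). If $f$ is real, the sum is at least $-(0.657+o(1))x$, by Granville and Soundararajan (2001, Theorem 1).

**(D)** If $h$ is multiplicative and $0\le h(p^r)\le2$, then $\sum_{n\le x}h(n)\ll (x/\log x)\sum_{n\le x}h(n)/n$. See Tenenbaum (2015, Chapter III.3).

**(E)** The function $\rho$ is log-concave on $[1,\infty)$. See Hildebrand (1986, Lemma 1).

### Proof of Theorem 1

We assume Theorem 2. Take a sequence $x\to\infty$ and functions $f=f_x$ along which the proportion in question converges. This proportion equals $\frac14\sum_{j=0}^3M_j$, where $M_j=x^{-1}\sum_{n\le x}f(n)^j$.

If $\sum_{p\le x,\,f(p)\ne1}1/p$ is unbounded, then $M_1,M_3\to0$ along a subsequence by (C). The limit is then at least $(1-0.657)/4>\gamma$.

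Suppose that this sum is bounded, and write $f(n)^j=\sum_{d\mid n}h_j(d)$. Applying (D) to $|h_j|$ gives $M_j=\sum_{d\le x}h_j(d)/d+o(1)$. For $c=1,2,3$, let $\nu_c$ place mass $1/(rp^r)$ at $\log p^r/\log x$ for each $p^r\le x$ with $f(p^r)=i^c$. Exponentiating the logarithm of the Euler product of $h_j$, we get
$$\sum_{d\le x}\frac{h_j(d)}d=\sum_{k\ge0}\frac1{k!}\int_{t_1+\dots+t_k\le1}\prod_{l=1}^k\sum_{c=1}^3(i^{jc}-1)\,\nu_c(dt_l).\tag{3}$$

The $\nu_c$ have bounded mass, so we may assume that they converge weakly on $[0,1]$. By Mertens' theorem, the sum of the limits is at most $dt/t$ on $(0,1]$. There may also be atoms at zero. The sets $\{t_1+\dots+t_k=1\}$ are null for products of the limits, so the series in (3) is weakly continuous there.

Now delete the parts of the limit measures on $(0,\eta]$. Spread the atoms, of total mass $M$ say, over $(\eta e^{-M},\eta]$ in proportion to $dt/t$. This gives measures $\chi_c(t)\,dt/t$ as in Condition 1, which have the same weak limits as $\eta\to0$. For them the series in (3) equals $\sum_ai^{ja}\sigma_a(1)$, by (A). The limiting proportion is therefore a limit of values $\sigma_0(1)$, and is at least $\gamma$.

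Given $\ell$, choose a character modulo $\ell$ whose kernel is the group of fourth powers, and redefine it to be $1$ at the prime $\ell$. This shows that $\gamma_4\ge\gamma$.

Conversely, the rational primes are independent modulo fourth powers in $\mathbb Q(i)^\times$. By Kummer theory and Chebotarev's theorem, any values in $\{\pm1,\pm i\}$ at the primes $p\le x$ are taken by a quartic character modulo some prime $\ell>x$. The example of Section 1 then gives $\gamma_4\le\gamma$. ∎

### Proof of Theorem 2

**Step 1: normalisation.** For $c=1,2,3$ put $\alpha_c(dt)=\chi_c(t)\,dt/t$ and $\lambda_c(w)=\alpha_c(0,w]$. Let $\alpha=\sum\alpha_c$ and $\lambda=\sum\lambda_c$. Let $\psi$ be the solution in (A) for $\chi=\chi_0$, extended by zero to negative arguments. Then
$$\sigma_a(w)=\sum_{k\ge0}\frac1{k!}\sum_{c_1+\dots+c_k\equiv a}\int\psi(w-t_1-\dots-t_k)\,\alpha_{c_1}(dt_1)\cdots\alpha_{c_k}(dt_k).\tag{4}$$
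Indeed, multiplying by $w=(w-\sum t_l)+\sum t_l$ shows that the right-hand side solves (2). Uniqueness follows from (A) by Fourier transformation on $\mathbb Z/4\mathbb Z$. The equality assertion of the theorem follows from (4) with $\psi=\rho$.

To bound $\sigma_0$ at a given point, we may alter the $\chi_c$ beyond that point so that $\lambda$ is unbounded. We may also dilate the variable. We therefore assume that
$$\lambda(b)=\log b,\qquad b=1.83 .$$
Since $\lambda(w)-\log w$ is nonincreasing, $\lambda(w)\ge\log w$ for $w\le b$ and $\lambda(w)\le\log w$ for $w\ge b$. By (B),
$$\sigma_0(w)\ge\psi(w)\ge P(w):=\begin{cases}1-\lambda(w),&0\le w\le b,\\ \rho(w),&w\ge b.\end{cases}$$
The function $P$ is nonincreasing, and $P>0.395$ on $[0,b]$.

Put $\mu=\min_a\sigma_a$. By (2), $w\mu(w)\ge\int_0^w\mu$, so $w^{-1}\int_0^w\mu$ is nondecreasing. Hence it suffices to find $W>0$ such that
$$\sigma_0\ge\gamma\ \text{ on }[0,W],\qquad\int_0^W\mu\ge\gamma W.\tag{5}$$
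The first requirement holds automatically if $W\le4$.

**Step 2: conventions and reduction.** A *$c$-point* is a variable $t$ integrated against $\alpha_c$. We call $c$ its mark and $t$ its size. Unordered $k$-tuples of points carry the product measure divided by $k!$. A tuple of total size $s$ has *capacity* $P(w-s)$ at $w\ge s$.

We shall define functions $g(w)$ by integrating weights over families of tuples. To prove $g(w)\le\sigma_a(w)$, we *charge* these weights to tuples whose marks sum to $a$. By (4), it is enough that the density of the charge on each tuple be at most its capacity.

We also use *labels*. Suppose that $b'\le b$, that $\alpha'\le\alpha$, and that $(\alpha-\alpha')(0,b']\le\eta$. Then
$$t^\circ=\exp\big(\eta+\alpha'(0,t]\big)\ge e^{\lambda(t)}\ge t\qquad(t\le b').\tag{6}$$
The map $t\mapsto t^\circ$ carries $\alpha'$ on $(0,b']$ to the measure $ds/s$ on an interval that starts at $e^\eta$ and reaches at least $b'$.

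By Lemmas 2 and 3, the theorem holds unless $\lambda_2(b)<0.04$ and $\min(\lambda_1(b),\lambda_3(b))<0.07$. Interchanging the marks $1$ and $3$ if necessary, we assume that
$$\lambda_2(b)<0.04,\qquad\lambda_3(b)<0.07.$$

**Step 3: the main claim.** Fix $u\in(4,U]$ and put
$$y_0=u-1,\qquad\kappa=\rho(y_0)-I_3(y_0)\in[0,0.05),\qquad C(w)=(\Phi(w)-\kappa)^+1_{[w\le u]}.$$
We claim that there is a function $g\ge0$ on $[0,u]$ such that

- (a) $g\le\min(\sigma_1,\sigma_2,\sigma_3)$;
- (b) $g\le0.02$ on $[0,b)$ and $g\le C$ on $[b,u]$;
- (c) $\int_0^ug\ge\int_3^{y_0}I_3+\int_{y_0}^uC$.

We first deduce the theorem from this. Differentiation shows that
$$u\Phi(u)=\int_0^{u-1}I_3+\int_{u-1}^u\Phi\qquad(1\le u\le5).\tag{7}$$
Let $\Delta=(\Phi-\sigma_0)^+1_{[4,U]}$ and $h=\min(\kappa,\Phi)$. By (b), $\sigma_0-g\ge h-\Delta$ on $[0,u]$. Thus (2) and (a) give
$$u\sigma_0(u)\ge\int_0^ug+\int_0^u\chi_0(t)h(u-t)\,dt-\int_4^u\Delta .$$

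The function $t\mapsto h(u-t)$ is nonnegative and nondecreasing. Also $0\le\chi_0\le1$, and
$$\int_0^b\chi_0=b-\int_0^bt\,\alpha(dt)\ge b-\int_0^be^{\lambda(t)}\alpha(dt)=1.$$
So the middle term is at least $\int_{y_0}^uh$. Since $C+h=\Phi$, (c) and (7) yield $u\Delta(u)\le\int_4^u\Delta$. This holds for all $u\in(4,U]$, so $\Delta=0$.

It follows that $\sigma_0\ge\gamma$ on $[0,U]$. For $u=U$ we have $\kappa=0$, and now $g\le\mu$. By (c) and (7), condition (5) holds with $W=U$. It remains to prove the claim.

**Step 4: triples of 1-points.** Put
$$b_0=y_0-1.96<b,\quad a_2=\lambda_2(b_0),\quad a_3=\lambda_3(b_0),\quad a=a_2+a_3\le0.11,\quad d=e^a .$$
Let $N(d)=\int\min(I_3(w/d),C(w))\,dw$, so that $N(1)$ is the right-hand side of (c). Comparing level sets and using Lemma 1(iii), we get
$$N(1)-N(d)\le(d-1)\int_3^{y_0}w\,dI_3(w)\le3.8\,aI_3(y_0).\tag{8}$$

If $C(3d)=0$, then $N(d)=0$ and we set $g_1=0$. Otherwise define $Y$ and $y$ by
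$$I_3(y)=C(Y),\qquad Y=dy .$$
This crossing exists, and $3<y\le y_0\le Y\le\min(u,4.05)$. Indeed, $I_3(4.05/d)\ge I_3(3.628)>\Phi(4.05)$, while $C(u)=0$ if $u<4.05$.

We have $\Phi(y_0)-\Phi(Y)=I_3(y_0)-I_3(y)$. By convexity, the left side is at least $(Y-y_0)(\Phi(v)-\Phi(4.05))/(4.05-v)$, and the right side is at most $(y_0-y)I_3'(v)$. Hence $Y-y_0\le1.8(y_0-y)$, which implies $Y-y_0\le2.604(d-1)/d$. Therefore
$$d(y-2)\le y_0-2+2.604\,\frac{d-1}d-2(d-1)\le b_0.\tag{9}$$

Label the 1-points $t\le b_0$ by $t^\circ=e^{a+\lambda_1(t)}$, as in (6). Consider the triples with $t_1^\circ+t_2^\circ+t_3^\circ\le Y$. By (9), all the required labels occur, so these triples have total measure $I_3(y)$.

Let $\tau=Y/4$. Put $\tilde t=\tau$ if $t\le\tau$, and $\tilde t=t^\circ$ otherwise. Then $\max(t,\tau)\le\tilde t\le t^\circ$. With $\varphi=\min(1,C/I_3(y))$, give a triple the weight
$$\min\big\{P(r),\ \varphi(r+\tilde t_1+\tilde t_2+\tilde t_3)\big\},\qquad r=w-t_1-t_2-t_3\ge0 .$$
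Let $g_1(w)$ be the integral of these weights. As $\varphi$ is nonincreasing, $g_1\le\min(I_3(y_0),C)$. By Lemma 4 and (8), in all cases
$$\int g_1\ge N(1)-4.5\,aI_3(y_0).\tag{10}$$

For $z\ge0$ we have $\varphi(Y+z)\le\Phi(Y+z)/\Phi(Y)$, and $\varphi(Y+z)=0$ if $z>\min(1,U-Y)$. So Lemma 1(i) and (ii) give
$$0.28\,\varphi(r+2\tau)\le P(r),\qquad0.034\,\varphi(r+\tau)\le P(r)\qquad(r\ge0).\tag{11}$$

**Step 5: making up the loss in (10).** Here the 1-points $t\le b$ are given the labels $t^\bullet=e^{0.11+\lambda_1(t)}\ge t$.

Pair each 2-point $t\le b_0$ with each 1-point $t'$ such that $t'^\bullet\le1.65$. Give the pair the weight $0.395$ when $0\le w-t-t'\le1.65-t'^\bullet$. The resulting function $g_2$ vanishes for $w>y_0-0.31$, and
$$g_2\le0.0062,\qquad\int g_2=0.395\,a_2\int_{e^{0.11}}^{1.65}(1.65-s)\frac{ds}s\ge0.043\,a_2 .$$

Next take the pairs of 1-points $t<t'$ with $\lambda_1(t')\le0.28$. Put $\omega=1-\lambda_1(t)/0.28$ and $s=t+t'$. The integral of $\omega$ over these pairs is $0.28^2/3=0.07/k$, where $k=2.678\ldots$ Give such a pair the weight
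$$\frac{a_3}{0.07}\,\omega\min\{P(w-s),k\rho(w)\},\qquad\max(s,b)\le w\le3 .$$
The resulting function satisfies $g_3\le a_3\rho\,1_{[b,3]}$.

The integral over $w$ of the minimum is at least $\int_b^3\rho>0.205$ if $s\le b$. Otherwise it is at least
$$V(s^\bullet)=\int_{s^\bullet}^3\min(0.395,k\rho),\qquad s^\bullet=t^\bullet+t'^\bullet\ge2e^{0.11}.$$
The function $V$ is convex and decreasing, and its tangent at $2.532$ stays below $0.205$ on $[2e^{0.11},\infty)$. So this tangent, evaluated at $s^\bullet$, is a lower bound in both cases. The $\omega$-weighted mean of $s^\bullet$ is
$$\frac{3e^{0.11}}{0.28^2}\iint_{0<x<x'<0.28}\Big(1-\frac x{0.28}\Big)(e^x+e^{x'})\,dx\,dx'=2.5318\ldots$$
Hence $\int g_3\ge a_3\int_{2.532}^3\rho\ge0.0378\,a_3$.

Now define
$$g=g_1+\frac{I_3(y_0)}{I_3(v)}\,(g_2+g_3).$$
Since $0.0378>4.5\,I_3(v)$, property (c) follows from (10).

Property (b) is clear for $w<b$ and for $w\ge y_0$. For $b\le w\le y_0$ we have $C(w)-g_1(w)\ge\rho(w)-\rho(y_0)$, and there are two cases.

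- If $w\le3$, this is at least $4.9\,I_3(y_0)$ by Lemma 1(iii), while $g-g_1\le4.2\,I_3(y_0)$.
- If $w>3$, then $g-g_1\le0.0062$, and it vanishes unless $w\le y_0-0.31$. In that range convexity gives $\rho(w)-\rho(y_0)\ge\rho(v-0.31)-\rho(v)>0.008$.

**Step 6: proof of (a).** We charge $g_1+g_2+g_3$ for each of the three residues.

*Residue 3.* The triples in $g_1$ and the pairs in $g_2$ carry their own weights. The function $g_3$ is spread evenly over the 3-points $t\le b_0$, each of which has capacity at least $\rho(w)$ for $w\ge b$.

*Residue 2.* Charge a pair in $g_2$ to its 2-point $t$. The total charge on this point is below $0.395$, and it occurs only when $w-t\le1.65$, so it is within capacity.

Charge a triple in $g_1$ to its two largest points $t<t'$. The possible third points have measure at most $\min(\lambda_1(t),\log(y/3))\le\min(\lambda_1(t),0.28)$. Each weight is at most $\varphi(w-t-t'+2\tau)$. By (11), this uses at most the fraction $\min(\lambda_1(t)/0.28,1)$ of the capacity of the pair. The fraction $\omega$ needed for $g_3$ remains available.

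*Residue 1.* Charge one third of each triple in $g_1$ to each of its points. A point $t$ receives at most
$$\tfrac13I_2(v-1)\,\varphi(w-t+\tau)\le0.034\,\varphi(w-t+\tau).$$
This is within capacity by (11).

Charge each pair in $g_2$ to its 1-point $t$. This adds at most $0.016$, and only when $w-t\le2.37$, where $P(w-t)>0.16$. The two charges together are thus within capacity, which settles the case $w>3$.

For $w\le3$, also spread $g_3$ evenly over the 1-points in $(0,b]$, whose measure exceeds $0.49$. The fraction of capacity used is then at most
$$\frac{0.034}{\rho(3)}+\frac{0.016}{0.16}+\frac{0.07}{0.49}<1 .$$
This proves (a), and with it the theorem. ∎

## Appendix A

The following rounded values are obtained by quadrature from the recursions for $\rho$ and $I_k$. For tables of $\rho$, see van de Lune and Wattel (1969).

| $w$ | 2.025 | 2.37 | 2.532 | 2.578 | 2.7 | 3 | 3.025 |
|---|---|---|---|---|---|---|---|
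| $\rho(w)$ | 0.2946 | 0.164 | 0.12289 | 0.11283 | 0.08942 | 0.048608 | 0.0461 |

| $w$ | 3.05 | 3.5 | 3.78 | 3.85 | 4 | 4.05 | 4.5 |
|---|---|---|---|---|---|---|---|
| $\rho(w)$ | 0.0437 | 0.01623 | 0.008402 | 0.00709 | 0.004911 | 0.004338 | 0.001370 |

We also use
$$I_3(v)=0.008213,\quad I_2(v-1)=0.1008,\quad I_3(3.628)=0.00454,\quad \int_3^vI_3=0.001784,$$
$$I_4(4.5)=0.000075,\qquad I_4(U)=0.000386,\qquad\rho(U)=0.000632,$$
$$\int_b^3\rho=0.20543,\quad\int_3^{3.3}\rho=0.01077,\quad\int_{2.532}^3\rho=0.03788,\quad\int_{2.578}^{3.3}\rho=0.04323 .$$
The formulae for the derivatives show that $\rho$ and $\Phi$ are convex and decreasing on $[1,U]$, that $I_3$ is convex on $[3,4]$, and that $I_4$ is convex on $[4,U]$.

**Lemma 1.** *Let $3\le Y\le4.05$, $0\le z\le\min(1,U-Y)$ and $3<y\le v$. Put $\beta(y)=I_3(y)^{-1}\int_3^yI_3$. Then*

*(i) $\Phi(Y+z)\le e^{-1.9z}\Phi(Y)$, and $\Phi(Y+z)\le e^{-2.1z}\Phi(Y)$ if $z\le0.45$;*

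*(ii) $0.28e^{-1.9z}\le\rho(Y/2+z)$ and $0.034e^{-1.9z}\le\rho(3Y/4+z)$;*

*(iii) $(y-3)/4\le\beta(y)\le0.22$ and $\rho(3)-\rho(y)\ge4.9\,I_3(y)$.*

*Proof.* (i) By (E), $-\rho'/\rho$ exceeds $2.1$ on $[3,\infty)$ and $2.47$ on $[4,\infty)$. The function $I_4/\rho$ is convex, vanishes up to $4$, and is below $0.06$ at $4.5$. Its mean slope between $\max(Y,4)$ and any later point up to $4.5$ is therefore below $0.14$. This proves the bound with exponent $2.1$ whenever $Y+z\le4.5$. For $4.5\le w\le U$, convexity of $\Phi$ gives
$$\Phi(w)\le\gamma\big(1+1.5(U-w)\big)\le\gamma e^{1.9(U-w)}\le\Phi(4.05)e^{-1.9(w-4.05)},$$
which completes (i).

(ii) By (E), it suffices to check the first inequality for $Y=4.05$ and $z=0,1$. Likewise it suffices to check the second at the vertices of the polygon of admissible $(Y,z)$. The closest case is $(4.05,U-4.05)$, where the left side is below $0.00835$ and the right side exceeds $\rho(3.78)$.

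(iii) Rescaling the simplex shows that $I_3(3+x)/x^3$ decreases, which gives the lower bound for $\beta$. The set $\{x_l\ge0,\ \sum_{l\le3}e^{x_l-x}\le1\}$ is convex in $(x_1,x_2,x_3,x)$. Marginals of log-concave functions are log-concave (Prékopa 1973), so $I_3(e^x)$ is log-concave. Hence $I_3'/I_3$ decreases, $\beta$ increases, and $\beta(y)\le\beta(v)<0.22$. The last inequality compares a concave function with a convex one, and it holds at $y=3$ and $y=v$. ∎

In the next two lemmas we use the normalisation of Step 1 and the conventions of Step 2.

**Lemma 2.** *If $\lambda_1(b)+\lambda_3(b)\le0.04$, then $\sigma_0\ge\gamma$ everywhere.*

*Proof.* Put $\sigma_{\rm e}=\min(\sigma_0,\sigma_2)$, $\sigma_{\rm o}=\min(\sigma_1,\sigma_3)$, $\chi_{\rm e}=\chi_0+\chi_2$ and $\chi_{\rm o}=\chi_1+\chi_3$. By (2),
$$w\sigma_{\rm e}\ge\chi_{\rm e}*\sigma_{\rm e}+\chi_{\rm o}*\sigma_{\rm o},\qquad w\sigma_{\rm o}\ge\chi_{\rm e}*\sigma_{\rm o}+\chi_{\rm o}*\sigma_{\rm e}.\tag{12}$$
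On $[1.28,b]$ we have $\sigma_2\ge(\lambda-0.04)(1-\lambda)\ge0.15$, and so $\sigma_{\rm e}\ge0.15$.

Let $S$ equal $0$ on $[0,1.28)$, $0.15$ on $[1.28,b]$, and $c_0=0.15(b-1.28)/b>0.045$ beyond $b$. Then $wS(w)=\int_0^wS$ for $w>b$. Let $o$ be the continuous solution of the Volterra equation
$$w\,o=\chi_{\rm e}*o+\chi_{\rm o}*(S-o),\qquad o=0\text{ on }[0,1.28].$$
Let $W\le\infty$ be the first point at which $o=c_0/2$. On $[0,W)$ we have $0\le o\le S-o$.

The pair $(S-o,o)$ satisfies the second relation in (12) with equality, and the first with equality for $w>b$. Also $S-o\le\sigma_{\rm e}$ on $[0,\min(b,W)]$. Gronwall's inequality, applied to the negative parts of the differences, gives $\sigma_{\rm e}\ge S-o$ and $\sigma_{\rm o}\ge o$ on $[0,W)$. So $\sigma_0>\gamma$ and $\mu\ge o$ there. If $W=\infty$ we are done. Otherwise, by (5), it suffices to show that $\int_0^Wo\ge\gamma W$.

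Suppose not, and put $F=\chi_{\rm o}*S$. Then $|w\,o(w)-F(w)|\le\gamma W$ on $[0,W]$. The only upward jump of $S$ has size $0.15$, so $F(W)-F(w)\le0.15(W-w)$. Hence
$$o(w)\ge\frac{c_0}2-2\gamma-0.15\,\frac{W-w}W .$$
Integrating the positive part gives $\int_0^Wo\ge W(c_0/2-2\gamma)^2/0.3>0.0013\,W$, a contradiction. ∎

**Lemma 3.** *We have $\sigma_0\ge\gamma$ everywhere in each of the following cases:*

*(i) $\lambda_2(b)\ge0.04$ and $\lambda_1(b)+\lambda_3(b)\ge0.04$;*

*(ii) $\lambda_1(b)\ge0.07$ and $\lambda_3(b)\ge0.07$.*

*Proof.* (i) In $(0,b]$ reserve a set of 2-points and a set of points with odd marks, each of measure $0.04$. Label the remaining points by (6) with $\eta=0.08$. Pair each remaining point $t'$ with every reserved point $t$ of the opposite parity. Give the pair the weight $0.395$ when $0\le w-t-t'\le1.95-t'^\circ$.

The resulting function $g$ is supported in $[0,3.78]$. There $g<0.0083<\rho(3.78)\le\sigma_0$.

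The two points of a pair and the pair itself have the mark sums $1,2,3$ in some order, so each nonzero residue can be charged to one of them.

- The pair has capacity above $0.395$.
- A reserved point receives less than $0.21$, and only when $w-t\le1.95$.
- A remaining point receives less than $0.016$, and only when $w-t'\le2.7$.

All these charges are within capacity, so $g\le\mu$. Finally,
$$\int g=0.395\cdot0.04\int_{e^{0.08}}^b(1.95-s)\frac{ds}s>0.0043>3.78\,\gamma,$$
and (5) holds.

(ii) Call a pair *useful* unless its marks are $1$ and $3$. The useful pairs of points with $\lambda(t)\le X$ have measure at least $X^2/4$. Choose $X\le\sqrt{0.08}$ for which this measure equals $0.02$. Give each of these pairs, of total size $s$, the weight
$$\min\{P(w-s),3.5\rho(w)\},\qquad\max(s,b)\le w\le3.3 .$$

The resulting function satisfies $g\le0.07\rho\,1_{[b,3.3]}\le\min(\sigma_0,\sigma_1,\sigma_3)$. For the residue $2$, pairs with equal odd marks carry their own weights. Every other useful pair is charged to a 2-point in it, which receives at most $3.5X\rho(w)\le\rho(w)$. Thus $g\le\mu$.

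The integral of a weight over $w$ is at least $\int_b^{3.3}\rho>0.216$ if $s\le b$. Otherwise it is at least $\int_s^{3.3}\min(0.395,3.5\rho)\ge1.169-0.395s$. A pair whose points satisfy $\lambda(t)\le x$ has $s\le2e^x$. Consequently
$$\int g\ge\int_0^{\sqrt{0.08}}\min(0.216,\ 1.169-0.79e^x)\,\frac x2\,dx>0.0037>3.3\,\gamma,$$
and (5) holds. ∎

**Lemma 4.** *In Step 4, if $C(3d)>0$, then $\int g_1\ge N(d)-0.7\,aI_3(y)$.*

*Proof.* Let $\mathbb E$ denote the average over the triples. Put
$$\beta=\beta(y),\quad K=\int_0^\infty\varphi(Y+z)\,dz,\quad G=\frac1d\,\mathbb E\sum_{l=1}^3(t_l^\circ-\tilde t_l),\quad\delta=\lambda(\tau),\quad\delta_1=\lambda_1(\tau).$$
Then $N(d)=I_3(y)(d\beta+K)$ and $\mathbb E(Y-\sum\tilde t_l)=d(\beta+G)$. Since $\tau\le b_0$, we have $\delta\le\delta_1+a$.

*The weight of one triple.* For $0\le r\le Y-\sum\tilde t_l$ we have $r\le\tau$, so the weight is at least $1-\delta$.

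Next let $r=Y-\sum\tilde t_l+z$ with $0<z\le1$, so that $r\le\tau+z$. If $z>0.45$, Lemma 1(i) gives $\varphi(Y+z)\le P(r)$. Indeed, $\varphi<0.395<P$ for $z\le0.8$, and $\varphi<0.22<P$ for $z>0.8$.

If $z\le0.45$, then $P(r)\ge\max\{0.395,\ 1-\delta-\log(1+4z/3)\}$, because $\tau\ge3/4$. The concave function $1-\log(1+4z/3)-e^{-2.1z}$ is at least $0.31z$ in this range. So the integral of the weight over $z>0$ is at least $K-\varepsilon(\delta)$, where
$$\varepsilon(\delta)=\int_0^{0.45}\min(\delta-0.31z,\ e^{-2.1z}-0.395)^+dz\le\min(1.62\,\delta^2,\ 0.114).$$

Since $\varepsilon(\delta)\le\varepsilon(\delta_1)+0.45a$ and $d\beta\le0.25$, averaging over the triples gives
$$\frac1{I_3(y)}\int g_1\ge d\beta+K-0.7a+d\big[(1-\delta)G-\beta\delta_1\big]-\varepsilon(\delta_1).$$
It therefore suffices to prove that
$$\max(0.89-\delta_1,\ 0.395)\,G\ge0.22\,\delta_1+\min(1.62\,\delta_1^2,\ 0.114).\tag{13}$$

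*A lower bound for $G$.* Put $\xi=y-3<0.79$. Order each triple at random and write $t_l^\circ=d(1+\xi x_l)$. The vector $(x_l)$ has density proportional to $\prod(1+\xi x_l)^{-1}$ on the unit simplex.

Under the uniform law, Jensen's inequality shows that the mean of this product given $x_1$ is at least
$$(1+\xi x_1)^{-1}\big(1+\xi(1-x_1)/3\big)^{-2}\ge\frac1{1.011(1+\xi)}.$$
Its unconditional mean is at most $\int_0^13x^2(1+\xi x)^{-1}dx\le1.136/(1+\xi)$. In both estimates the worst case is $\xi=0.79$. So $x_1$ has density at least $0.87\cdot3(1-x)^2$.

Almost everywhere, $t\le\tau$ exactly when $t^\circ\le de^{\delta_1}$. Hence
$$G\ge2.61\int_0^q3(1-x)^2\Big(\frac{1-\xi}4+\xi x\Big)dx,\qquad q=\min\Big(1,\frac{e^{\delta_1}-1}\xi\Big).$$
The integral increases with $q$, and for fixed $q$ it does not increase with $\xi$. We may therefore replace $\xi$ by $0.79$.

If $\delta_1\le0.27$, then $q\ge1.26\,\delta_1$, and expanding the integral gives $G\ge0.517\delta_1+2.03\delta_1^2$. Multiplying by $0.62$ proves (13) in this range.

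At $\delta_1=0.27,\ 0.35,\ 0.45,\ 0.55$, the lower bound for $G$ exceeds $0.369,\ 0.499,\ 0.613,\ 0.651$ respectively. Monotonicity then gives the following bounds.

| range of $\delta_1$ | $[0.27,0.35]$ | $[0.35,0.45]$ | $[0.45,0.55]$ | $[0.55,\log b]$ |
|---|---|---|---|---|
| left side of (13) is at least | 0.199 | 0.219 | 0.242 | 0.257 |
| right side of (13) is at most | 0.191 | 0.213 | 0.235 | 0.248 |

This proves (13) and the lemma. ∎
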